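\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\clustering}{\textsc{Cluster Editing}\xspace}
\newcommand{\pclustering}{\textsc{$p$-Cluster Editing}\xspace}
\newcommand{\pdeletion}{\textsc{$p$-Cluster Deletion}\xspace}

\title{Cluster editing with few clusters, below the square-root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Kratsch, Pilipczuk, Pilipczuk, and Villanger showed that time $2^{\cO(\sqrt{pk})}n^{\cO(1)}$ suffices to decide whether $k$ edge modifications can turn an $n$-vertex graph into a disjoint union of $p$ cliques. They proved this optimal under the Exponential Time Hypothesis, whose refutation has reopened the question. We show that the answer depends on whether the clusters resemble cliques in the input graph. Call a vertex \emph{loose} if its closed neighborhood contains less than half of its cluster.
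\begin{itemize}
\item For every $2\le p\le k/\log^5k$, we give a deterministic algorithm with running time $2^{\cO(\sqrt{pk}/(\log p)^{1/90})}n^{\cO(1)}$ that succeeds whenever some solution has no loose vertex. This covers \pdeletion, and \clustering on graphs that have an optimal solution with at most $p$ clusters. The exponent stays $o(\sqrt{pk})$ as long as $p\to\infty$ and $o(\sqrt{pk})$ vertices are loose.
\item With $\Theta(\sqrt{pk})$ loose vertices a different obstacle appears. For every $0<\sigma<1$, an algorithm for \pclustering with exponent $o(\sqrt{pk})$ for $p=\Theta(k^\sigma)$ would find perfect matchings in $n$-vertex uniform hypergraphs of rank and degree at most $n^{\gamma}$ in time $2^{o(n)}$, for some $\gamma>0$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{correlation clustering}~\cite{BBC}, or \emph{cluster editing}~\cite{SST}, a graph records which pairs of objects are similar, and one looks for the partition that contradicts the fewest records. A \emph{$p$-clustering} of a graph $G$ is a partition of $V(G)$ into exactly $p$ nonempty \emph{clusters}. Its \emph{cost} is the number of edges between different clusters plus the number of non-adjacent pairs inside clusters. We refer to these pairs as \emph{edits}.

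\begin{center}
\fbox{\begin{minipage}{13cm}
\noindent\pclustering \hfill {\sl Parameters:} $p,k$.\\
{\sl Input:} A graph $G$ and positive integers $p$ and $k$.\\
{\sl Question:} Does $G$ have a $p$-clustering of cost at most $k$?
\end{minipage}}
\end{center}

In \clustering the number of clusters is free. In \pdeletion every cluster has to be a clique of $G$.

Fomin et al.~\cite{FKPPV} solved \pclustering in time $2^{\cO(\sqrt{pk})}+\cO(n+m)$. They also showed that, for every $0\le\sigma\le1$, an exponent $o(\sqrt{pk})$ for $p=\Theta(k^\sigma)$ would contradict the Exponential Time Hypothesis (ETH)~\cite{IPZ}. In October 2026, Claude (Anthropic)~\cite{Claude} and OpenAI~\cite{OpenAI} announced subexponential algorithms for $3$-SAT, which refute ETH. Using them, Firbas and Sorge~\cite{FS} and Kundu et al.~\cite{KPSXZ} solved \clustering in time $2^{o(k)}n^{\cO(1)}$. This concerns the endpoint $\sigma=1$. The exponents in these two papers exceed $k/\sqrt{\log k}$, so already for $p\le k/\log k$ the algorithm of~\cite{FKPPV} remains faster.

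Smaller values of $p$ pose a problem of another kind. The instances constructed in~\cite{FKPPV} have $\Theta(\sqrt{pk})$ undecided vertices, and the cost of a cluster can in general be a dense quadratic function of $\sqrt{k/p}$ of them. The obvious formula for such an instance has about $k$ clauses, and the new satisfiability algorithms save only a factor $\sqrt{\log k}$ in the exponent.

\paragraph*{Our results} A vertex $v$ of a cluster $C$ is \emph{loose} if $|N[v]\cap C|<|C|/2$. The main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and integers $2\le p\le k$ and $q\ge0$, runs in time
\[
2^{\cO\left(\sqrt{pk}/(\log p)^{1/90}\;+\;\sqrt{q}\,(pk)^{1/4}\;+\;p\log^2k\right)}\cdot n^{\cO(1)}
\]
and outputs either nothing or a $p$-clustering of $G$. If $G$ has a $p$-clustering of cost $k^*\le k$ with at most $q$ loose vertices, then the output is a $p$-clustering of cost at most $k^*$. The same holds when all clusters are required to be cliques of $G$.
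\end{theorem}

A $p$-clustering of cost at most $k$ never has more than $2\sqrt{pk}$ loose vertices (Lemma~\ref{lem:loose}). Thus, for $p\le k/\log^5k$, Theorem~\ref{thm:main} recovers the exponent of~\cite{FKPPV} in the worst case. It improves that exponent by an unbounded factor as soon as $p\to\infty$ and $q=o(\sqrt{pk})$. In two basic settings no promise on $q$ is needed.

\begin{corollary}\label{cor:main}
For $2\le p\le k/\log^5k$, each of the following can be done in time $2^{\cO(\sqrt{pk}/(\log p)^{1/90})}n^{\cO(1)}$.
\begin{itemize}
\item[(a)] Solving \clustering optimally on a graph that has an optimal solution with cost at most $k$ and at most $p$ clusters.
\item[(b)] Solving \pdeletion.
\end{itemize}
\end{corollary}
\begin{proof}
In this range $p\log^2k\le\sqrt{pk}/\sqrt{\log k}$. Cliques have no loose vertices, so (b) is the case $q=0$ of Theorem~\ref{thm:main}. An optimal solution of \clustering has no loose vertices either, because moving one to a new singleton cluster would lower the cost. For (a), run the algorithm with $q=0$ for every number of clusters from $2$ to $p$. Return the cheapest among the outputs and the one-cluster partition.
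\end{proof}

Theorem~\ref{thm:main} applies in particular to the instances by which the bound $2^{\cO(\sqrt{pk})}$ was shown to be tight. In the intended solution of~\cite[Theorem~2]{FKPPV}, more than half of each cluster is a clique that is completely adjacent to the rest of the cluster, so no vertex is loose. The same observation shows that an exponent $(pk)^{1/2-\varepsilon}$ in Theorem~\ref{thm:main}, even for $q=0$, would solve $3$-SAT with $m$ clauses in time $2^{\cO(m^{1-2\varepsilon})}$.

The proof does not pass through satisfiability. We show that after guessing few bits, all but a few vertices have lists of possible clusters, and the total ambiguity of the lists is not much more than $\sqrt{pk}$. Moreover, each cluster takes part in only about a $1/p$ fraction of this ambiguity. The cost of a cluster can then be \emph{tabulated}, which makes its density irrelevant. What is left is to evaluate a tensor network with about $p$ large nodes.

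Sampling from clusters is familiar from approximation schemes~\cite{GG}; here its errors are corrected exactly. The method for evaluating networks is that of the ETH refutation~\cite{Claude}; see~\cite{Majdoddin} for its recursive structure and~\cite{CIMY} for its connection with Hurwitz's problem. We claim no novelty for it. As we need it for arbitrary tables, Section~\ref{sec:networks} proves a quantitatively weaker version from scratch. None of our proofs relies on the recent preprints.

Our second result explains the term $q$. Call a $j$-uniform hypergraph \emph{$D$-bounded} if $j\le D$ and every vertex lies in at most $D$ hyperedges.

\begin{theorem}\label{thm:lower}
For every $0<\sigma<1$ there are $\gamma>0$ and a randomized polynomial-time algorithm with the following properties. Given an $n^\gamma$-bounded uniform hypergraph $H$ on $n$ vertices, with $n$ large enough, it either aborts or outputs $(G,p,k)$ with $p=\Theta(k^\sigma)$ and $\sqrt{pk}=\Theta(n)$.
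\begin{itemize}
\item If $H$ has a perfect matching, then with probability at least $1/2$ there is an output, and $G$ has a $p$-clustering of cost $k$.
\item If there is an output and $G$ has a clustering of cost at most $k$ with at most $p$ clusters, then $H$ has a perfect matching.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:lower}
Let $0<\sigma<1$. If \pclustering with $p=\Theta(k^\sigma)$ is solvable in time $2^{o(\sqrt{pk})}|V(G)|^{\cO(1)}$, then for some $\gamma>0$ perfect matching in $n^\gamma$-bounded uniform hypergraphs is solvable in randomized time $2^{o(n)}$.
\end{corollary}
\begin{proof}
Apply the assumed algorithm to the output of Theorem~\ref{thm:lower}.
\end{proof}

For hyperedges of size $\Theta(\log n)$, this matching problem is a sparse relative of the problem behind the Log-Set Cover Conjecture~\cite{KT}. We know of no $2^{o(n)}$ algorithm for it, with or without the refutation of ETH. Its hardness is not a standard hypothesis, however, and Corollary~\ref{cor:lower} should be read as a barrier.

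To be clear about the limits: we do not obtain exponent $o(\sqrt{pk})$ for \pclustering on all instances. We also gain nothing for constant $p$, so the question of~\cite{FKPPV} about $p=2$ remains open.

\paragraph*{Organization of the paper} Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conclusions} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise. We write $N[v]$ for the closed neighborhood of $v$, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $[p]$ for $\{1,\ldots,p\}$. Logarithms are binary. For a statement $A$, the number $\mathbf 1[A]$ is $1$ if $A$ holds and $0$ otherwise. A vertex is \emph{touched} by a clustering if it belongs to an edit.

\begin{lemma}\label{lem:loose}
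A $p$-clustering of cost at most $k$ has at most $2\sqrt{pk}$ loose vertices.
\end{lemma}
\begin{proof}
Let cluster $C_i$ contain $q_i$ loose vertices. Each of them belongs to more than $|C_i|/2\ge q_i/2$ edits. Hence $\sum_i q_i^2\le4k$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

We need one classical identity. Let $e_x$, for $x\in\{0,1\}^3$, be the standard basis of the octonions $\mathbb R^8$. Every product $e_xe_y$ is plus or minus a basis vector, and $\|uv\|^2=\|u\|^2\|v\|^2$ for all octonions $u,v$~\cite{CS}. Polarizing this equality in $u$ and then in $v$ gives
\begin{equation}\label{eq:oct}
2\cdot\mathbf 1[x=x']\cdot\mathbf 1[y=y']\;=\;\underbrace{\langle e_xe_y,\;e_{x'}e_{y'}\rangle}_{P}\;+\;\underbrace{\langle e_xe_{y'},\;e_{x'}e_{y}\rangle}_{Q}.
\end{equation}

\section{A faster algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:main}. By Lemma~\ref{lem:loose} we may assume $q\le2\sqrt{pk}$. Put
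\[
N=\sqrt{pk},\qquad s=\sqrt{k/p},\qquad \delta=\min\bigl\{1,\;(\log p)^{-1/45}+q/N\bigr\}.
\]
Then $s\ge1$, $N=ps=k/s$, and $q\le2\delta N$.

\subsection{Reduction for large $n$}

Vertices with equal closed neighborhoods are \emph{twins}. The next lemma is a variant of the reduction rules of Guo~\cite{Guo}.

\begin{lemma}\label{lem:kernel}
In proving Theorem~\ref{thm:main} we may assume that $n=\cO(k^2)$.
\end{lemma}
\begin{proof}
Consider a $p$-clustering of cost at most $k$. It touches at most $2k$ vertices, and the untouched vertices of one cluster are twins. So we may stop without output if there are more than $2k+p$ twin classes.

A class $T$ with at least $2k+1$ vertices contains an untouched vertex. The cluster of this vertex is the common closed neighborhood of the members of $T$, so all of $T$ is untouched. Every vertex of that cluster has at least $2k+1$ members of the cluster in its closed neighborhood and misses at most $k$, so it is not loose. Hence, as long as $|T|\ge2k+1$, adding or removing a member of $T$ preserves the $p$-clusterings of cost at most $k$, together with their edits and their loose vertices. We shrink every larger class to size $2k+1$. Then $n\le(2k+p)(2k+1)$.
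\end{proof}

\subsection{Evaluating networks}\label{sec:networks}

\begin{definition}
A \emph{network} is a loopless multigraph, whose vertices and edges we call \emph{nodes} and \emph{wires}, together with a \emph{table} for each node. The table assigns an integer to every $0/1$ assignment to the wires at the node. The \emph{value} of the network is the sum, over all $0/1$ assignments to all wires, of the product of the corresponding table entries.

An \emph{$(M,K)$-network} has at most $M$ wires and maximum degree at most $M/K$. Its \emph{length} is the sum over all nodes of the largest bit length of a table entry.
\end{definition}

\begin{lemma}\label{lem:network}
For $K\ge2$, the value of an $(M,K)$-network of length $\lambda$ can be computed in time $2^{\cO(M/(\log K)^{1/30})}\lambda^{\cO(1)}$.
\end{lemma}

Networks without wires are trivial, so we assume that there is a wire. Then $K\le M$. The lemma follows by iterating one step, which removes a constant fraction of the wires at the price of merging nodes.

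\begin{lemma}\label{lem:step}
There is a constant $K_0$ such that the following holds for $K\ge K_0$. Given an $(M,K)$-network of length $\lambda$, one can compute an integer $t\le M$ and $2^{\cO(M^{4/5}\log M)}$ many $(\frac{15}{16}M,K^{1/6})$-networks whose values add up to $2^t$ times the value of the given network. Each of them has length $\lambda+\cO(M)$ and is computed in time $2^{\cO(M/K^{1/5})}\lambda^{\cO(1)}$.
\end{lemma}
\begin{proof}
Let $g$ be the power of two with $K^{1/5}/2<g\le K^{1/5}$.

\medskip\noindent\textbf{Placement.} Put the nodes into the cells of a $g\times g$ grid, uniformly and $4$-wise independently. The \emph{load} of a row or a column is the sum of the degrees of its nodes. It has mean at most $2M/g$ and variance at most $2M^2/(Kg)$. By Chebyshev's inequality, all $2g$ loads are at most $3M/g$ with probability at least $1-4g^2/K$.

The expected number of wires whose ends share a row or a column is at most $2M/g$. Every other wire runs along one of the two diagonals of a unique \emph{rectangle} $R$, which is given by two rows and two columns. Let $w_R$ and $w'_R$ count the wires on the two diagonals. Then $w_R-w'_R$ is a sum of one variable per wire. Each variable takes values in $\{-1,0,1\}$, has mean zero, and is nonzero with probability $4/g^4$. Variables of disjoint wires are independent, and a wire meets at most $2M/K$ wires, itself included. Hence $\Exp(w_R-w'_R)^2\le8M^2/(Kg^4)$. There are at most $g^4/4$ rectangles, so
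\[
\Exp\sum_R|w_R-w'_R|\le \frac{g^2M}{\sqrt K}\le\frac{M}{K^{1/10}}.
\]
Thus, for large $K$, there is a placement in which all loads are at most $3M/g$, and in which the wires inside rows or columns together with $\sum_R|w_R-w'_R|$ amount to at most $M/100$. We find one by searching a $4$-wise independent sample space of polynomial size.

\medskip\noindent\textbf{Gadgets.} In each rectangle $R$ form $t_R=\lfloor\min(w_R,w'_R)/3\rfloor$ disjoint \emph{gadgets}, each consisting of three wires from either diagonal. Let $t=\sum_Rt_R\le M/6$. The remaining wires are \emph{plain}. Since $g^4\le K^{4/5}\le M/K^{1/5}$, their number is at most $M/100+g^4\le M/48$ for large $K$.

Write the value of the network as a sum over assignments to the \emph{ends} of the wires, with a factor for each wire that tests whether its two ends agree. Take a gadget in the rectangle with rows $r,r'$ and columns $c,c'$. Let $x,y,x',y'\in\{0,1\}^3$ be the values of its ends in the cells $(r,c)$, $(r,c')$, $(r',c')$, $(r',c)$, respectively. Its six tests multiply to $\mathbf 1[x=x']\mathbf 1[y=y']$, which is $(P+Q)/2$ by~\eqref{eq:oct}.

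Multiply by $2^t$, expand the product over all gadgets, and group the terms by the numbers $j_R$ of gadgets in $R$ that contribute $P$. There are at most $(M+1)^{g^4}=2^{\cO(M^{4/5}\log M)}$ groups. We turn each group into one network.

\medskip\noindent\textbf{Merging.} Fix the numbers $j_R$. Row $r$ holds $(x,y)$ and row $r'$ holds $(x',y')$. Being an inner product in $\mathbb R^8$, the function $P$ is a sum of $2^3$ products of a function of $(x,y)$ and a function of $(x',y')$. Trivially, $Q$ is a sum of $2^6$ such products, one for each value of $(x,y)$. The choice of the $j_R$ gadgets that contribute $P$ can be written with $t_R$ bits. So the total contribution of $R$ is a sum, over strings of
\[
t_R+3j_R+6(t_R-j_R)=7t_R-3j_R
\]
bits, of a function of the string and the ends in row $r$ times a function of the string and the ends in row $r'$. Strings whose first $t_R$ bits do not have weight $j_R$ contribute zero. All function values lie in $\{-1,0,1\}$.

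Therefore the group is the value of a network whose nodes are the $g$ rows. Each rectangle contributes $7t_R-3j_R$ wires between its two rows, and the plain wires between different rows are kept. A table entry of a row is obtained by summing over all assignments to the at most $3M/g$ old wire ends in this row.

Column $c$ holds $(x,y')$ and column $c'$ holds $(x',y)$, so for columns the roles of $P$ and $Q$ are exchanged. Hence the same group is also the value of a network on the $g$ columns, in which $R$ contributes $4t_R+3j_R$ wires. The two counts add up to $11t_R$. We take the smaller of the two networks, which has at most
\[
\tfrac{11}{2}t+\tfrac1{48}M\le\tfrac{11}{12}M+\tfrac1{48}M=\tfrac{15}{16}M
\]
wires. At each new node, a gadget replaces six wire ends by at most seven. So the degrees are at most $\frac72M/g\le\frac{15}{16}M/K^{1/6}$ for large $K$. The bounds on time and length follow from the description of the tables.
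\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Apply Lemma~\ref{lem:step} recursively as long as the second parameter is at least $\max(K_0,\log^5K)$. Evaluate the final networks by trying all assignments. We may assume that $K$ is large.

The depth $h$ of the recursion satisfies $h=\cO(\log\log K)$ and $6^h=\Omega(\log K/\log\log K)$. As $\log_6\frac{16}{15}>0.036>\frac1{30}$, the final networks have at most $(15/16)^hM=\cO(M/(\log K)^{1/30})$ wires. The recursion tree has size $2^{\cO(hM^{4/5}\log M)}=2^{\cO(M/\log K)}$. Each network in it is produced in time $2^{\cO(M/\log K)}\lambda^{\cO(1)}$.
\end{proof}

\subsection{Short lists}

Lemma~\ref{lem:network} needs both few wires and small degrees. The following notion provides them.

\begin{definition}
A \emph{plan} consists of a set $Z\subseteq V(G)$ of \emph{exceptional} vertices and a nonempty list $L(v)\subseteq[p]$ for every $v\notin Z$. A vertex $v\notin Z$ is \emph{shared} if $|L(v)|\ge2$. We require that
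\begin{itemize}
\item[(P1)] $|Z|\le35\delta N$;
\item[(P2)] $\sum_{v\notin Z}(|L(v)|-1)\le16N/\delta$;
\item[(P3)] each index occurs in the lists of at most $2s/\delta$ shared vertices.
\end{itemize}
A $p$-clustering \emph{respects} the plan if its clusters can be numbered so that every $v\notin Z$ lies in a cluster whose number is in $L(v)$.
\end{definition}

\begin{lemma}\label{lem:plans}
In time $2^{\cO(\sqrt\delta N+p\log^2k)}$ one can list a family of plans such that every $p$-clustering of cost at most $k$ with at most $q$ loose vertices respects one of them.
\end{lemma}
\begin{proof}
Fix such a clustering $C_1,\ldots,C_p$ and let $c_i=|C_i|$. We construct a plan that it respects, and then show that this plan has a short description.

\medskip\noindent\textbf{Samples.} Call $C_i$ \emph{small} if $c_i<\delta s$. From each other cluster draw a sequence $R_i$ of $r=\lceil8\ln(4n)\rceil$ independent uniform vertices. Let $B_i$ be the set of all $v\in V(G)$ such that at least $r/4$ entries of $R_i$ lie in $N[v]$, and put $y_i=|B_i\setminus C_i|$.

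If $v\in C_i$ is not loose, Hoeffding's inequality gives $\Pr[v\notin B_i]\le e^{-r/8}\le1/(4n)$. If $v\notin C_i$, Markov's inequality gives $\Pr[v\in B_i]\le4e(\{v\},C_i)/c_i$. Hence
\[
\Exp\sum_ic_iy_i\le4\sum_ie(C_i,V(G)\setminus C_i)\le8k .
\]
We can therefore fix the samples so that, with $i$ ranging over the clusters that are not small, every vertex of $C_i\setminus B_i$ is loose and
\begin{equation}\label{eq:foreign}
\sum_ic_iy_i\le16k,\qquad\text{and consequently}\qquad\sum_iy_i\le\frac{16k}{\delta s}=\frac{16N}{\delta}.
\end{equation}

\medskip\noindent\textbf{The plan.} A cluster $C_i$ that is not small is
\begin{itemize}
\item \emph{huge} if $c_i\ge s/\delta$;
\item \emph{overfull} if it is not huge and $y_i>s/\delta$;
\item \emph{regular} otherwise.
\end{itemize}
Huge and regular clusters are \emph{retained}, and we number them $1,\ldots,\ell$. Let $Z$ consist of
\begin{itemize}
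\item[(a)] all vertices of small and overfull clusters;
\item[(b)] the sets $C_i\setminus B_i$ for retained $C_i$;
\item[(c)] the sets $B_i\setminus C_i$ for huge $C_i$.
\end{itemize}
The small clusters contain at most $\delta N$ vertices. By~\eqref{eq:foreign}, the sum of $c_i$ over overfull clusters is at most $16k\delta/s=16\delta N$, and so is the sum of $y_i$ over huge clusters. Part (b) has at most $q\le2\delta N$ vertices. This proves (P1).

A vertex $v\notin Z$ lies in a retained cluster $C_i$ and also in $B_i$. If $v\in B_j$ for a huge $C_j$, then $j=i$ by (c), and we set $L(v)=\{j\}$. Otherwise we set $L(v)=\{j\le\ell:v\in B_j\}$. In both cases $i\in L(v)$, so the clustering respects the plan.

Every other index $j\in L(v)$ has $v\in B_j\setminus C_j$, so (P2) follows from~\eqref{eq:foreign}. Only indices of regular clusters occur in the lists of shared vertices, and for these $|B_j|\le c_j+y_j\le2s/\delta$. This proves (P3).

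\medskip\noindent\textbf{Enumeration.} The plan is determined by the samples $R_1,\ldots,R_\ell$, the set of huge indices, and $Z$. For the first two there are $n^{\cO(rp)}=2^{\cO(p\log^2k)}$ possibilities, by Lemma~\ref{lem:kernel}. The samples determine $B=B_1\cup\dots\cup B_\ell$. All vertices outside $B$ belong to $Z$, so it remains to specify $Z\cap B$.

In each of the cases (a), (b), (c), a vertex of $Z\cap B$ lies in $B_i\setminus C_i$ for some $i\le\ell$. So $Z\cap B$ is a disjoint union of sets $X_i\subseteq B_i\setminus C_i$. Their sizes $x_i$ satisfy $x_i\le y_i$ and $\sum_ix_i\le35\delta N$.

For $1\le x\le b$ we have $\log\binom bx\le x\log(eb/x)=\cO(x^{3/4}b^{1/4})$. Also $|B_i|^{1/4}\le c_i^{1/4}+y_i^{1/4}$. By H\"older's inequality and~\eqref{eq:foreign},
\begin{align*}
\sum_ix_i^{3/4}c_i^{1/4}&\le\Bigl(\sum_ix_i\Bigr)^{1/2}\Bigl(\sum_ix_ic_i\Bigr)^{1/4}p^{1/4}\le(35\delta N)^{1/2}(16kp)^{1/4}=\cO(\sqrt\delta N),\\
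\sum_ix_i^{3/4}y_i^{1/4}&\le\Bigl(\sum_ix_i\Bigr)^{3/4}\Bigl(\sum_iy_i\Bigr)^{1/4}\le(35\delta N)^{3/4}(16N/\delta)^{1/4}=\cO(\sqrt\delta N).
\end{align*}
Thus $\prod_i\binom{|B_i|}{x_i}\le2^{\kappa\sqrt\delta N}$ for an absolute constant $\kappa$.

The algorithm tries all $\ell\le p$, all samples, and all sets of huge indices. For each choice it tries all vectors $(x_i)$ that satisfy the last inequality, and all subsets $X_i\subseteq B_i$ of these sizes. It computes $Z$ and the lists as above, breaking a tie between huge indices arbitrarily. It keeps the result if (P1)--(P3) hold.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmas~\ref{lem:kernel} and~\ref{lem:plans}. It suffices to find, for each plan $(Z,L)$, a cheapest $p$-clustering that respects it. We output the best of these if its cost is at most $k$.

For $S\subseteq V(G)$, let $f(S)$ be twice the number of non-adjacent pairs in $S$, plus $e(S,V(G)\setminus S)$. The values of $f$ on the clusters of a clustering add up to twice its cost. With indeterminates $\alpha$ and $\beta$, put
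\[
\omega(S)=\alpha^{|S\cap Z|}\beta^{f(S)}\quad\text{for }S\ne\emptyset,\qquad\omega(\emptyset)=0 .
\]
If clusters must be cliques, put also $\omega(S)=0$ for every $S$ that is not a clique.

The exceptional vertices are handled by inclusion--exclusion, as in~\cite{BHK}. For $Y\subseteq Z$, let $W_Y$ be the sum of $\prod_{i=1}^p\omega(S_i)$ over all tuples $(S_1,\ldots,S_p)$ with two properties. First, $S_i\cap Z\subseteq Y$ for all $i$. Second, every $v\notin Z$ lies in exactly one $S_i$, and this $i$ belongs to $L(v)$. In
\[
W=\sum_{Y\subseteq Z}(-1)^{|Z\setminus Y|}\,W_Y
\]
exactly the tuples that cover $Z$ survive. Such a tuple partitions $Z$ if and only if its degree in $\alpha$ is $|Z|$. So the coefficient of $\alpha^{|Z|}\beta^{2k'}$ in $W$ counts the numbered $p$-clusterings of cost $k'$ that respect the plan. The degrees of $W$ are polynomial in $k$. By interpolation, it is enough to evaluate each $W_Y$ at polynomially many small integer points $(\alpha,\beta)$.

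We express $W_Y$ as the value of a network. There is a node for each $i\in[p]$. For a shared vertex $v$ there is a path of $|L(v)|$ further nodes, one for each $i\in L(v)$, and the node for $i$ on this path has a wire to node $i$. A $1$ on this wire means $v\in S_i$. The wires of the path carry prefix sums of these bits, and the $0/1$ tables of the path check that exactly one of the bits is $1$.

Let $F_i=\{v\notin Z:L(v)=\{i\}\}$. If the wires at node $i$ select a set $S$ of shared vertices, its table entry is
\[
\sum_{X\subseteq Y}\omega(F_i\cup S\cup X).
\]
The value of this network is $W_Y$, and its length is polynomial in $k$.

A shared vertex $v$ contributes $2|L(v)|-1\le3(|L(v)|-1)$ wires. By (P2) there are at most $48N/\delta$ wires in total. By (P3) all degrees are at most $\max(3,2s/\delta)\le3s/\delta$. Hence we have a $(48N/\delta,\,16p)$-network. Its tables are built in time $2^{\cO(s/\delta+|Z|)}k^{\cO(1)}$, and Lemma~\ref{lem:network} evaluates it.

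Since $s=N/p$, the total running time is $2^{\cO(T)}n^{\cO(1)}$, where
\[
T=\sqrt\delta N+p\log^2k+\delta N+\frac{N}{\delta(\log p)^{1/30}} .
\]
We have $\delta N\le\sqrt\delta N\le N/(\log p)^{1/90}+\sqrt{qN}$. As $\delta\ge(\log p)^{-1/45}$, the last term of $T$ is at most $N/(\log p)^{1/90}$. This is the claimed bound.

To construct a cheapest clustering, fix the cluster of one vertex at a time. The condition $v\in S_i$ is imposed by giving weight zero, at node $i$, to all sets that avoid $v$. This costs at most $np$ repetitions.
\end{proof}

\section{A barrier for loose vertices: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $H$ be a $j$-uniform hypergraph on a set $U$ of $n$ vertices. Put
\[
\gamma=\frac{\min(2\sigma,1-\sigma)}{5(1+\sigma)},\qquad D=\lfloor n^\gamma\rfloor,\qquad p=\bigl\lceil n^{2\sigma/(1+\sigma)}\bigr\rceil,\qquad s=\lceil n/p\rceil ,
\]
and assume that $H$ is $D$-bounded. Then $D^5=\cO(\min(p,s))$. All inequalities below hold for large $n$.

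The idea is that the bound on the number of clusters forces many mutually non-adjacent hyperedges into each cluster. The resulting edits dominate $k$, so a vertex can be given polynomially many possible clusters at negligible cost.

\subsection{Construction}

Two hyperedges \emph{conflict} if some hyperedge intersects both. In particular, intersecting hyperedges conflict. A hyperedge conflicts with at most $(jD)^2\le D^4\le p/2$ others. Color the hyperedges one by one. Each receives a uniformly random color from $[p]$ among those not used by conflicting hyperedges. Let $U_i$ be the union of the hyperedges of color $i$.

Given the past, each color is chosen with probability at most $2/p$. So, for a fixed family of at most $\mu n/j$ hyperedges with $\mu\ge1$, Chernoff's bound shows that
\begin{equation}\label{eq:chernoff}
\Pr\bigl[\text{some color occurs more than }4\mu s/j\text{ times in the family}\bigr]\le p\,e^{-2s/(3D)}\le\tfrac14 .
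\end{equation}
The family of all hyperedges qualifies with $\mu=D$. Hence $|U_i|\le4Ds$ for all $i$ with probability at least $3/4$. If this fails, we abort.

Put $a=40s$, $b=44s$ and $w=D^2$. The graph $G$ consists of
\begin{itemize}
\item disjoint cliques $A_1,\ldots,A_p$ of size $a$, called \emph{anchors};
\item the set $U$, in which two vertices are adjacent if they share a hyperedge;
\item $4ps-n$ isolated vertices.
\end{itemize}
In addition, for every $i$, each vertex of $U_i$ is joined to $w$ vertices of $A_i$. These edges are distributed evenly over $A_i$.

The graph has $pb$ vertices. Call an edge \emph{light} if it has an endpoint in $U$. We use three properties of $G$.
\begin{itemize}
\item[(i)] $G[U_i]$ is a disjoint union of $j$-cliques, namely the hyperedges of color $i$.
\item[(ii)] A vertex of $U$ has at most $D(j-1)<w$ neighbors in $U$.
\item[(iii)] An anchor vertex has at most $\lceil4Dsw/a\rceil\le D^3$ light edges.
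\end{itemize}
Finally, set
\[
\rho=n\Bigl(w+\frac{j-1}2\Bigr),\qquad k=p\binom b2+|E(G)|-2p\binom a2-2\rho .
\]
There are $\cO(nD^3)=o(ps^2)$ light edges, so $k=\Theta(ps^2)=\Theta(n^{2/(1+\sigma)})$. Hence $p=\Theta(k^\sigma)$ and $\sqrt{pk}=\Theta(n)$.

Consider a partition of $V(G)$ into sets $C_1,\ldots,C_p$, some of which may be empty. Let $\chi$ be the number of edges inside anchors that it cuts. Let $\theta$ be the number of light edges that it does not cut. Its cost equals $\sum_i\binom{|C_i|}2+|E(G)|$ minus twice the number of uncut edges. Since $\sum_i|C_i|=pb$, we get
\begin{equation}\label{eq:cost}
\text{cost}-k=\frac12\sum_{i=1}^p(|C_i|-b)^2+2\chi-2(\theta-\rho).
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If $H$ has a perfect matching, then with probability at least $1/2$ the construction does not abort and $G$ has a $p$-clustering of cost $k$.
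\end{lemma}
\begin{proof}
Apply~\eqref{eq:chernoff} to the matching, with $\mu=1$. With probability at least $1/2$ we do not abort and, for every $i$, the matching hyperedges of color $i$ cover at most $4s=b-a$ vertices. Let $C_i$ consist of $A_i$, these vertices, and enough isolated vertices to reach size $b$. Then $\chi=0$, and $\theta=\rho$ by (i). The claim follows from~\eqref{eq:cost}.
\end{proof}

In this solution all $4ps=\Theta(\sqrt{pk})$ vertices outside the anchors are loose.

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $G$ has a clustering of cost at most $k$ with at most $p$ clusters, then $H$ has a perfect matching.
\end{lemma}
\begin{proof}
For each anchor choose a \emph{home}, that is, a cluster that contains the largest number of its vertices. An anchor vertex is \emph{stray} if it lies outside the home of its anchor, or if this home is also the home of another anchor. Let $z$ be the number of stray vertices.

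\medskip\noindent\textbf{Claim 1.} \emph{$\frac12\sum_i(|C_i|-b)^2+2\chi\ge az/25$.}

\medskip
Suppose that $m_i$ vertices of $A_i$ lie outside its home. Then every vertex of $A_i$ is separated from at least $m_i$ others, so $A_i$ contributes at least $am_i$ to $2\chi$. This settles the anchors that do not share their home.

Now let $C$ be the home of $h\ge2$ anchors. They have $ha$ stray vertices. If at least $ha/4$ of these lie outside $C$, the anchors contribute at least $ha^2/4$ to $2\chi$. Otherwise $|C|-b\ge(0.75h-1.1)a\ge0.2ha$, and so $\frac12(|C|-b)^2\ge ha^2/25$. Summing over all homes proves Claim~1.

\medskip
Call $v\in U$ \emph{placed} if its cluster is the home of exactly one anchor $A_i$, and $v\in U_i$.

\medskip\noindent\textbf{Claim 2.} \emph{$\theta\le\rho+D^3z$. If $z=0$ and $\theta=\rho$, then every vertex of $U$ is placed and has $j-1$ neighbors from $U$ in its cluster.}

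\medskip
By (iii), at most $D^3z$ light edges meet stray vertices. We charge the other uncut light edges to the vertices of $U$. An edge to an anchor is charged to its endpoint in $U$. An edge between two placed vertices is split evenly between them. Any other edge is charged to an endpoint that is not placed.

By (i), a placed vertex receives at most $w+(j-1)/2$. A vertex that is not placed receives no edge to an anchor, so by (ii) it receives less than $w$. Summing over $U$ proves the inequality. If $z=0$ and $\theta=\rho$, every vertex must receive exactly $w+(j-1)/2$, which proves the rest of Claim~2.

\medskip
By~\eqref{eq:cost} and the two claims, $0\ge\text{cost}-k\ge(a/25-2D^3)z$. Since $a>50D^3$, we have $z=0$. Then~\eqref{eq:cost} and Claim~2 give $\theta=\rho$. By Claim~2 and (i), the vertices of $U$ in the home of $A_i$ form a disjoint union of hyperedges of color $i$, and every vertex of $U$ lies in some home. These hyperedges form a perfect matching.
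\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} prove Theorem~\ref{thm:lower}.

\section{Conclusion and open questions}\label{sec:conclusions}

For unbounded $p\le k/\log^5k$, the exponent $\sqrt{pk}$ is not optimal for \pdeletion, nor for \clustering with few clusters. In \pclustering it can be optimal only on instances where every solution has $\Omega(\sqrt{pk})$ loose vertices. Such instances can encode set partitioning problems.

Three questions remain. First, is \textsc{$2$-Cluster Editing} solvable in time $2^{o(\sqrt k)}n^{\cO(1)}$, as asked in~\cite{FKPPV}? With two clusters our tables are as large as the whole search space, so a different idea is needed. Second, can the barrier of Theorem~\ref{thm:lower} be based on a standard hypothesis, such as the Log-Set Cover Conjecture itself? Third, we have not optimized the constant $1/90$. A saving of $(\log K)^{c}$ in Lemma~\ref{lem:network}, for some $c\le1$, gives $(\log p)^{c/3}$ in Theorem~\ref{thm:main} by the same proof. Can this loss of a factor $3$ be avoided?

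\end{document}
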